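\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cdiv}{div}

\title{The dynamical Boyd--Lawton theorem}
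\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dynamical Mahler measure of a polynomial in several variables is the limit of the dynamical Mahler measures of its restrictions to graphs of iterates, as predicted by Carter, Lal\'in, Manes, Miller and Mocz. The result holds for every complex polynomial map and in any number of variables, and the convergence is exponentially fast.

For rational maps over number fields we prove the same convergence at every place. In particular, the canonical height of a hypersurface of $(\PP^1)^k$ is a limit of canonical heights of zero-cycles on $\PP^1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Mahler measure $\m(P)$ of a nonzero polynomial $P\in\CC[x_1,\dots,x_k]$ is the mean of $\log|P|$ over the unit torus. A theorem of Boyd \cite{Boy81} and Lawton \cite{Law83} says that $\m(P(x^{a_1},\dots,x^{a_k}))$ tends to $\m(P)$ as the length of the shortest nontrivial integer relation between the $a_j$ tends to infinity. It reduces Lehmer's problem in several variables to the case of one variable, and it is the main source of limit points of Mahler measures. Error terms and generalizations can be found in \cite{BGMP24, AAS25}.

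The Haar measure of the circle is the equilibrium measure of $z\mapsto z^d$, and one may replace it by the equilibrium measure $\mu$ of any polynomial $f$ of degree $d\geq 2$. This gives the \emph{dynamical Mahler measure}
\[
\m_f(P)=\int\log|P(x_1,\dots,x_k)|\,d\mu(x_1)\cdots d\mu(x_k).
\]
In one variable it computes canonical heights \cite{PST05}. In several variables it was introduced by Carter, Lal\'in, Manes, Miller and Mocz, who proved that
\begin{equation}\label{eq:weak}
\limsup_{n\to\infty}\m_f\bigl(P(x,f^n(x))\bigr)\leq \m_f(P)
\end{equation}
for monic $f\in\ZZ[z]$ and $P\in\CC[x,y]$, see \cite[Proposition 1.3]{CLMMM22} and the survey \cite{CLMM22}. They call this the weak dynamical Boyd--Lawton theorem, and they expect equality to hold. We prove that it does, in any number of variables and with an error term.

Let $k\geq2$. For a tuple $\bn$ of integers $0\leq n_1<\dots<n_k$ we put
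\[
\gamma_\bn(x)=\bigl(f^{n_1}(x),\dots,f^{n_k}(x)\bigr),\qquad P_\bn=P\circ\gamma_\bn,\qquad q(\bn)=\min_{j<k}\,(n_{j+1}-n_j).
\]

\begin{theorem}\label{thm:polynomial}
Let $f\in\CC[z]$ have degree $d\geq2$ and let $P\in\CC[x_1,\dots,x_k]$ be nonzero. There are constants $C,c>0$, depending only on $f$ and $P$, such that for $q(\bn)\geq C$ we have $P_\bn\neq0$ and
\[
|\m_f(P_\bn)-\m_f(P)|\leq C\,d^{-c\,q(\bn)}.
\]
\end{theorem}

Exponential decay is the correct order. For $f=z^d$ and $P=1+x_1+x_2$ the error has exact order $d^{-2q(\bn)}$, by a computation of Boyd \cite{Boy81}.

Inequality \eqref{eq:weak} comes from mixing and the upper semicontinuity of $\log|P|$. The opposite inequality asserts that the logarithmic singularities of $P_\bn$ carry no mass in the limit. Lawton proves this by using that $P(x^{a_1},\dots,x^{a_k})$ has a bounded number of terms, which has no analogue for a general $f$. We do not estimate the singularities at all. By Jensen's formula, $\m_f(P_\bn)$ is a constant plus the sum of the escape rates of the roots of $P_\bn$. These rates are nonnegative, so a lower bound only requires us to \emph{find} enough roots. We find them at $k$ different distances from the Julia set, one for each variable.

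For a rational map there is no escape rate with this positivity. Over a number field the canonical height $\hat h_f$ can take its place. We write $\m_{f,v}$ for the dynamical Mahler measure at a place $v$, and $w_v$ for the usual weight of $v$. The definitions are recalled in Section~\ref{sec:heights}.

\begin{theorem}\label{thm:arithmetic}
Let $f$ be a rational map of degree $d\geq2$ over a number field $K$, and let $P$ be a nonzero multihomogeneous form on $(\PP^1_K)^k$. As $q(\bn)\to\infty$,
\[
\sum_v w_v\,|\m_{f,v}(P_\bn)-\m_{f,v}(P)|\longrightarrow0 .
\]
In particular, counting roots in $\PP^1(\ov K)$ with multiplicity,
\[
\sum_{P_\bn(x)=0}\hat h_f(x)\longrightarrow\frac1{k!}\,\hat h_f(\cdiv P),
\]
where $\hat h_f(\cdiv P)$ is the canonical height of the divisor of $P$ for the map $(f,\dots,f)$.
\end{theorem}

The passage from a global lower bound to convergence at each place follows an idea of Chambert-Loir and Thuillier \cite{CLT09}. In two variables a topological argument can replace the arithmetic one.

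\begin{theorem}\label{thm:two}
Let $f$ be a complex rational map of degree $d\geq2$ and let $P$ be a nonzero bihomogeneous form over $\CC$. Then $\m_f(P(x,f^n(x)))\to\m_f(P)$ as $n\to\infty$.
\end{theorem}

The one complex case that these theorems leave open is that of a non-polynomial map in three or more variables, when $f$ or $P$ has transcendental coefficients.

As in the classical setting, there is a consequence for the dynamical Lehmer conjecture \cite[Conjecture 3.25]{Sil07}. It is immediate from Theorem~\ref{thm:polynomial}.

\begin{corollary}
Let $f\in\ZZ[z]$ be monic of degree $d\geq 2$. For every nonzero $P\in\ZZ[x_1,\dots,x_k]$, the number $\m_f(P)$ lies in the closure of $\{\m_f(F):F\in\ZZ[x]\setminus\{0\}\}$. Hence, if $\m_f$ omits an interval $(0,\delta)$ on $\ZZ[x]$, it omits the same interval on $\ZZ[x_1,\dots,x_k]$ for all $k$.
\end{corollary}

The paper is organized as follows. Section~\ref{sec:prelim} collects facts on equilibrium measures and canonical heights, and proves a mixing estimate. Section~\ref{sec:polynomial} proves Theorem~\ref{thm:polynomial}. In Section~\ref{sec:rational} we determine the distribution of the roots of $P_\bn$ for a rational map, and deduce Theorems~\ref{thm:arithmetic} and~\ref{thm:two}.

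\section{Preliminaries}\label{sec:prelim}

Preimages and roots are always counted with multiplicity. We normalize $dd^c$ by $dd^c\log|z|=\delta_0$.

\subsection{Equilibrium measures}

Let $f$ be a complex rational map of degree $d\geq2$. Its equilibrium measure $\mu$ is a probability measure without atoms, supported on the Julia set $J$. It satisfies $f^*\mu=d\cdot\mu$ and $f_*\mu=\mu$. It is exact, hence mixing of all orders \cite{Lyu83, FLM83}. Thus
\begin{equation}\label{eq:mixing}
(\gamma_\bn)_*\mu\longrightarrow\mu^{k}\quad\text{weakly as }q(\bn)\to\infty,
\end{equation}
where $\mu^k$ is the product measure.

From here until the end of Section~\ref{sec:mixing}, $f$ is a monic polynomial. Its escape rate is
\[
G(z)=\lim_{n\to\infty}d^{-n}\log^+|f^n(z)|=\int\log|z-w|\,d\mu(w).
\]
The function $G$ is nonnegative, vanishes on $J$ and satisfies $G\circ f=d\cdot G$. The difference $G(z)-\log^+|z|$ is bounded. For $F\in\CC[x]$ with leading coefficient $a$, the integral formula for $G$ gives Jensen's formula
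\begin{equation}\label{eq:jensen}
\m_f(F)=\log|a|+\sum_{F(x)=0}G(x).
\end{equation}
Moreover, $G$ is H\"older continuous with some exponent $\beta\in(0,1]$, see \cite[Section VIII.3]{CG93}. Since $\mu=dd^cG$, every disc of radius $r$ has $\mu$-measure $O(r^\beta)$.

\begin{lemma}\label{lem:small}
For every nonzero $Q\in\CC[x_1,\dots,x_j]$ there are $C,c>0$ such that $\mu^j\{|Q|\leq\eps\}\leq C\eps^c$ for all $\eps>0$. In particular, $\log|Q|$ is $\mu^j$-integrable.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $Q$ have degree $b$ and leading coefficient $Q_0$ as a polynomial in $x_j$. Where $Q_0\neq0$, write $Q=Q_0\prod_{i=1}^b(x_j-w_i)$, with $w_i$ depending on the other variables. If $|Q|\leq\eps$, one of the $b+1$ factors has absolute value at most $\eps^{1/(b+1)}$. Apply the induction hypothesis to $Q_0$ and the bound for discs to the other factors.
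\end{proof}

\subsection{Mixing}\label{sec:mixing}

We need a quantitative form of \eqref{eq:mixing} for backward orbits that start outside $J$.

\begin{definition}
Let $H\geq0$. A compactly supported probability measure $\rho$ on $\CC$ is \emph{$H$-tame} if $G\leq H$ on $\supp\rho$ and its potential $U_\rho(z)=\int\log|z-w|\,d\rho(w)$ satisfies $|U_\rho-G|\leq H$ on $\CC$. We write $\rho_n=d^{-n}(f^n)^*\rho$.
\end{definition}

The measure $\mu$ is $0$-tame, and $\mu_n=\mu$. The normalized area measure of a square of side $r\leq1$ contained in $\{|w|\leq R\}$, where $R\geq2$, is $O(\log(R/r))$-tame. As $f$ is monic, $U_{\rho_n}=d^{-n}U_\rho\circ f^n$. So $\rho_n$ is $H$-tame whenever $\rho$ is.

\begin{lemma}\label{lem:mixing}
Let $\rho$ be $H$-tame, and let $0\leq n_1<\dots<n_l<n$ be integers whose consecutive differences are at least $q$. Let $\varphi$ be a smooth function on $\CC^l$ supported within distance $1$ of $J^l$. Then
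\[
\Bigl|\int\varphi\bigl(f^{n_1}(x),\dots,f^{n_l}(x)\bigr)\,d\rho_n(x)-\int\varphi\,d\mu^l\Bigr|\leq C(1+H)\,d^{-q}\,\|\varphi\|_{C^{2l+3}},
\]
where $C$ depends only on $f$ and $l$.
\end{lemma}

\begin{proof}
Let $\sigma$ be any $H$-tame measure. On its support we have $\log|z-w|-G(z)\leq G(w)+C\leq H+C$, and the $\sigma$-mean of the left-hand side is at least $-H$. Hence
\[
\int\bigl|\log|z-w|-G(z)\bigr|\,d\sigma(w)\leq C(1+H)\qquad\text{for all }z\in\CC.
\]
For a smooth function $\phi$ supported in a fixed disc,
\[
d^{-m}\sum_{f^m(x)=w}\phi(x)-\int\phi\,d\mu=d^{-m}\int\bigl(\log|f^m-w|-G\circ f^m\bigr)\,dd^c\phi .
\]
So this function of $w$ has $L^1(\sigma)$-norm at most $C(1+H)d^{-m}\|\phi\|_{C^2}$.

Let $x$ have law $\rho_n$, and put $n_{l+1}=n$ and $x_i=f^{n_i}(x)$. The law of $x_{i+1}$ is $H$-tame. Given $x_{i+1}$, the point $x_i$ is uniformly distributed on its preimages under $f^{n_{i+1}-n_i}$. In the expectation of a product $\prod_{i\leq l}\phi_i(x_i)$ with $|\phi_i|\leq1$, we may therefore replace $\phi_1,\phi_2,\dots$ in turn by their $\mu$-means. The total error is at most $C(1+H)d^{-q}\sum_i\|\phi_i\|_{C^2}$.

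Now fix a smooth compactly supported $\chi:\CC\to[0,1]$ that equals $1$ within distance $1$ of $J$. Fourier inversion, multiplied by $\prod_i\chi(x_i)$, writes $\varphi$ as an integral of such products. It remains to note that $\int|\hat\varphi(\tau)|(1+|\tau|)^2\,d\tau\leq C\|\varphi\|_{C^{2l+3}}$.
\end{proof}

\subsection{Canonical heights}\label{sec:heights}

Let $f$ be a rational map of degree $d\geq2$ over a number field $K$, with a fixed homogeneous lift $\tilde f$. For a place $v$ let $w_v=[K_v:\QQ_v]/[K:\QQ]$. The canonical metric on $\mathcal O(1)$ at $v$ is
\[
\|s\|_v(x)=|s(\tilde x)|_v\exp\Bigl(-\lim_{n\to\infty} d^{-n}\log\|\tilde f^n(\tilde x)\|_v\Bigr),
\]
where $\tilde x$ is a lift of $x$. These metrics form a semipositive adelic line bundle whose height function is $\hat h_f\geq0$, see \cite{Zha95}. Let $\ov L_j$ be its pullback to $(\PP^1)^k$ by the $j$-th projection. Let $\mu_{k,v}=c_1(\ov L_1)_v\cdots c_1(\ov L_k)_v$ be the associated probability measure on the analytification at $v$, see \cite{CL06}. For a nonzero multihomogeneous form $P$ we set
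\[
\m_{f,v}(P)=\int\log\|P\|_v\,d\mu_{k,v},\qquad M(P)=\sum_vw_v\,\m_{f,v}(P).
\]
Here $P_\bn$ means the binary form $P(\tilde f^{n_1},\dots,\tilde f^{n_k})$, so that $\|P_\bn\|_v=\|P\|_v\circ\gamma_\bn$. The same formulas, with the measure $\mu^k$, define $\m_f(P)$ for a complex rational map. For a polynomial map with its natural lift they give back the definition in the introduction.

Every product of $k+1$ of the $\ov L_j$ on $(\PP^1)^k$ is zero, because pullback by $(f,\dots,f)$ multiplies it both by $d^{k+1}$ and by $d^k$. A product of $k$ of the $c_1(\ov L_j)_v$ with a repeated factor is a nonnegative measure of mass zero. So the Mahler formula of Chambert-Loir and Thuillier \cite{CLT09} gives, for positive integers $t_j$,
\begin{equation}\label{eq:height}
\bigl((t_1\ov L_1+\dots+t_k\ov L_k)^k\,\big|\,\cdiv P\bigr)=k!\,t_1\cdots t_k\,M(P).
\end{equation}
When all $t_j=1$, the left-hand side is $\hat h_f(\cdiv P)$ by definition. For a binary form $F$ the formula reads $M(F)=\sum_{F(x)=0}\hat h_f(x)$.

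We use the following two theorems.

\begin{theorem}[Zhang {\cite[Theorem 1.10]{Zha95}}]\label{thm:zhang}
Let $\ov L$ be an ample line bundle with a semipositive adelic metric on an irreducible projective variety $D$ of dimension $k-1$. For every $\eps>0$ there is a proper closed subset $Z\subset D$ such that every algebraic point outside $Z$ has height at least $(\ov L^k|D)/(k\deg_LD)-\eps$.
\end{theorem}

\begin{theorem}[Yuan {\cite[Theorem 3.1]{Yua08}}]\label{thm:yuan}
Let $(p_i)$ be a sequence of points of $(\PP^1)^k(\ov K)$ with $f$-preperiodic coordinates, such that each hypersurface contains only finitely many terms. Then for every $v$ the Galois orbits of the $p_i$ equidistribute with respect to $\mu_{k,v}$.
\end{theorem}

\begin{lemma}\label{lem:nonzero}
Over any field, if $P\neq0$ then $P_\bn\neq0$ for $q(\bn)$ large.
\end{lemma}

\begin{proof}
We use induction on $k$, the case of one variable being clear. In affine coordinates write $P=\sum_{a\leq b}Q_ax_k^a$ with $Q_b\neq0$. We may assume that $b>0$, and that $Q_b\circ\gamma_\bn\neq0$. If $P_\bn=0$, the polar divisor of $f^{n_k}$ is bounded by the sum of those of the functions $(Q_a/Q_b)\circ\gamma_\bn$. This gives $d^{n_k}=O(d^{n_{k-1}})$, so $q(\bn)$ is bounded.
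\end{proof}

\section{Polynomial maps}\label{sec:polynomial}

This section proves Theorem~\ref{thm:polynomial}. After a linear change of coordinate, $f$ is monic. We write $q=q(\bn)$ and $x_i=f^{n_i}(x)$. The letters $C,c$ denote positive constants that depend only on $f$ and $P$ and may change from line to line. We use a parameter $\delta>0$, sufficiently small in terms of $f$ and $P$, and we assume that
\begin{equation}\label{eq:delta}
d^q\geq\delta^{-2}.
\end{equation}
Let $T=\log(1/\delta)+O(1)$ be the maximum of $G$ on $\{|w|\leq1/\delta\}$.

\subsection{Separation of scales}

Put $A_k=P$. For $j=k,\dots,1$, let $b_j$ be the degree of $A_j$ in $x_j$, and let $A_{j-1}\in\CC[x_1,\dots,x_{j-1}]$ be its leading coefficient. For large $q$, the nonzero constant $A_0$ is the leading coefficient of $P_\bn$. For $\xi\in J^{j-1}$ with $A_{j-1}(\xi)\neq0$ define
\[
\Phi_j(\xi)=\sum_{A_j(\xi,w)=0}G(w)=\m_f\bigl(A_j(\xi,\cdot)\bigr)-\log|A_{j-1}(\xi)|.
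\]
The second equality is \eqref{eq:jensen}. It implies that
\begin{equation}\label{eq:phi}
0\leq\Phi_j\leq C-\log|A_{j-1}|,\qquad \m_f(P)=\log|A_0|+\sum_{j=1}^k\int\Phi_j\,d\mu^{j-1}.
\end{equation}
We will match the $j$-th integral with the roots of $P_\bn$ at which $G$ is of order $d^{-n_j}$. At such points only $A_j$ matters.

\begin{lemma}\label{lem:scales}
If $G(x_j)\geq\delta$, then $|x_i|\geq1$ for $i>j$, and
\[
\Bigl|P_\bn(x)\prod_{i>j}x_i^{-b_i}-A_j(x_1,\dots,x_j)\Bigr|\leq Ce^{-1/(2\delta)}.
\]
\end{lemma}

\begin{proof}
For $i>j$ we have $G(x_i)\geq d^q\delta\geq1/\delta$, which gives the first claim. Consider a monomial $\prod_l x_l^{a_l}$ of $P$ that does not occur in $A_j\prod_{i>j}x_i^{b_i}$. Let $i>j$ be the largest index with $a_i\neq b_i$. Then $a_i<b_i$, by the definition of $b_i$. The contribution of this monomial to the difference is therefore at most
\[
C|x_i|^{-1}\prod_{l<i}\max(1,|x_l|)^{\deg P}\leq C\exp\bigl(-(1-kd^{-q}\deg P)\,G(x_i)\bigr)\leq Ce^{-1/(2\delta)}.\qedhere
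\]
\end{proof}

\subsection{Roots at one scale}

Let $S_j$ be the sum of $G(x)$ over the roots $x$ of $P_\bn$ that satisfy $\delta\leq G(x_j)\leq T$.

\begin{proposition}\label{prop:scale}
For $1\leq j\leq k$ we have
\[
S_j\geq\int\Phi_j\,d\mu^{j-1}-C\delta^c-C\delta^{-C}d^{-q/2}.
\]
\end{proposition}

We fix $j$ and abbreviate $n=n_j$, $A=A_j$, $b=b_j$ and $\gamma'(x)=(x_1,\dots,x_{j-1})$. We use the maximum norm on $\CC^{j-1}$, which is a point when $j=1$. Put
\[
r=\delta^{2/\beta},\qquad\eta=\delta r,\qquad\lambda=\delta^{1/2}\eta^b,\qquad\eps=\delta^{b+1}\lambda .
\]
All four are fixed powers of $\delta$.

Consider a translate of the square grid of mesh $r$ in $\CC$. The oscillation of $G$ on each square is at most $Cr^\beta\leq\delta/2$. Call an open square $B$ of the grid \emph{admissible} if $\ov B\subset\{|w|\leq1/\delta\}$ and $G_B:=\min_{\ov B}G\geq\delta$. Let $\rho_B$ be its normalized area measure, and put $\rho_{B,m}=d^{-m}(f^m)^*\rho_B$. A component $W$ of $f^{-m}(B)$ has $\rho_{B,m}$-mass $d^{-m}\deg W$, where $\deg W$ is the degree of $f^m:W\to B$.

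Call a component $W$ of $f^{-n}(B)$ \emph{narrow} if $\diam\gamma'(W)\leq\eps$. Let $p_B$ be the $\rho_{B,n}$-mass of the components that are not narrow. We bound it by a length--area argument of the kind used in \cite{BD01}.

\begin{lemma}\label{lem:narrow}
The mean over all translates of the grid of $\sum_{B\text{ admissible}}p_B$ is at most $C\delta^{-C}d^{-q/2}$.
\end{lemma}

\begin{proof}
Let $B$ be admissible and let $V$ be a component of $f^{-m}(B)$. The domains $f^i(V)$, for $0\leq i\leq m$, are simply connected because $f$ is a polynomial. They are pairwise disjoint, since $G$ takes its values in $[d^{i-m}G_B,2d^{i-m}G_B)$ on $f^i(V)$. If $f^i(V)$ contains $c_i$ critical points of $f$, the Riemann--Hurwitz formula gives
\[
\deg V=\prod_{i<m}(1+c_i)\leq2^{d-1}.
\]
The boundary of $V$ is connected, so $\diam V\leq\length\partial V$. The boundaries of distinct components meet only at critical points of $f^m$. Hence the components of diameter greater than $\eps$ have total $\rho_{B,m}$-mass at most
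\begin{equation}\label{eq:length}
2^{d-1}\eps^{-1}d^{-m}\length f^{-m}(\partial B).
\end{equation}
For $i<j$ and $m=n-n_i$, the map $f^{n_i}$ sends $\rho_{B,n}$ to $\rho_{B,m}$, and it sends components of $f^{-n}(B)$ onto components of $f^{-m}(B)$. So $p_B$ is at most the sum of \eqref{eq:length} over these $j-1$ values of $m$, each of which is at least $q$.

Let $\Delta=\{|w|\leq1/\delta\}$. The mean over all translates of $\sum_B\length f^{-m}(\partial B)$ is at most
\[
\frac4r\int_\Delta\sum_{f^m(x)=w}\frac{d\area(w)}{|(f^m)'(x)|}\leq\frac4r\bigl(d^m\area\Delta\bigr)^{1/2}\bigl(\area f^{-m}(\Delta)\bigr)^{1/2},
\]
by the Cauchy--Schwarz inequality. Finally, $f^{-m}(\Delta)\subset\{G\leq T\}$ has area at most $C\delta^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Fix a translate of the grid. Let $E$ be the set of $\xi\in J^{j-1}$ such that $|A_{j-1}(\xi)|\geq\delta^{1/2}$ and every root of $A(\xi,\cdot)$ is at distance at least $\eta$ from the grid lines. For $\xi\in E$ we have $|A(\xi,\cdot)|\geq\lambda$ on the grid lines. Moreover,
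\begin{equation}\label{eq:perturb}
|A(\xi',w)-A(\xi,w)|\leq C\delta^{-b}\eps\leq\lambda/4\qquad\text{if }|\xi'-\xi|\leq2\eps\text{ and }|w|\leq1/\delta .
\end{equation}
For an admissible square $B$, let $N_B(\xi')$ be the number of roots of $A(\xi',\cdot)$ in $B$. By Rouch\'e's theorem, $N_B(\xi')=N_B(\xi)$ for $\xi,\xi'$ as in \eqref{eq:perturb}. Choose a smooth function $0\leq\theta\leq1$ that equals $1$ on $E$, is supported within distance $\eps$ of $E$, and has derivatives of order $s$ of size $O(\eps^{-s})$. Then $\varphi_B=\theta N_B$ is smooth, $0\leq\varphi_B\leq b$, and $\|\varphi_B\|_{C^{2k+3}}\leq C\delta^{-C}$.

Let $W$ be a narrow component of $f^{-n}(B)$ on which $\theta\circ\gamma'$ is not identically zero. Then $\gamma'(\ov W)$ lies within distance $2\eps$ of some $\xi\in E$. By Lemma~\ref{lem:scales} and \eqref{eq:perturb}, on $\partial W$ we have
\[
\Bigl|P_\bn(x)\prod_{i>j}x_i^{-b_i}-A(\xi,f^n(x))\Bigr|\leq Ce^{-1/(2\delta)}+\frac\lambda4<\lambda\leq|A(\xi,f^n(x))|.
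\]
Both functions are holomorphic near $\ov W$. So Rouch\'e's theorem shows that $P_\bn$ has $N_B(\xi)\deg W$ roots in $W$. This number is at least $d^n\int_W\varphi_B\circ\gamma'\,d\rho_{B,n}$, a lower bound that holds trivially for the other narrow components.

Let $Z_B$ be the number of roots of $P_\bn$ in $f^{-n}(B)$. We sum over the narrow components and apply Lemma~\ref{lem:mixing} to $\rho_B$, which is $C\log(1/\delta)$-tame. This gives
\[
d^{-n}Z_B\geq\int\varphi_B\circ\gamma'\,d\rho_{B,n}-b\,p_B\geq\int_EN_B\,d\mu^{j-1}-b\,p_B-C\delta^{-C}d^{-q}.
\]
Each root in $f^{-n}(B)$ contributes at least $d^{-n}G_B$ to $S_j$. There are at most $C\delta^{-C}$ admissible squares, and $G_B\leq T$. Therefore
\[
S_j\geq\int_E\sum_BG_BN_B\,d\mu^{j-1}-bT\sum_Bp_B-C\delta^{-C}d^{-q}.
\]
For $\xi\in E$, the roots $w$ of $A(\xi,\cdot)$ satisfy $|w|\leq C\delta^{-1/2}$. Those with $G(w)\geq2\delta$ thus lie in admissible squares $B$, and $G_B\geq G(w)-\delta$. So $\sum_BG_BN_B\geq\Phi_j-2b\delta$ on $E$.

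It remains to average over the translates of the grid. Lemma~\ref{lem:narrow} bounds the term with $p_B$. By \eqref{eq:phi} and Lemma~\ref{lem:small}, the integral of $\Phi_j$ over $\{|A_{j-1}|<\delta^{1/2}\}$ is at most $C\delta^c$. Any other $\xi\in J^{j-1}$ belongs to $E$ for all but a proportion $4b\eta/r=4b\delta$ of the translates. Hence the mean of $\int_E\Phi_j\,d\mu^{j-1}$ is at least $\int\Phi_j\,d\mu^{j-1}-C\delta^c$.
\end{proof}

\subsection{The limit formula}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
The sum $S_j$ runs over roots with $\delta\leq d^{n_j}G(x)\leq T$. These ranges are disjoint for different $j$, because $d^q\delta\geq1/\delta>T$. Since $G\geq0$, we may discard all other roots in \eqref{eq:jensen}. Proposition~\ref{prop:scale} and \eqref{eq:phi} then give
\[
\m_f(P_\bn)\geq\log|A_0|+\sum_{j=1}^kS_j\geq\m_f(P)-C\delta^c-C\delta^{-C}d^{-q/2}.
\]

For the upper bound, let $\varphi$ be $\frac12\log(|P|^2+\delta^2)$ times a fixed cutoff function that equals $1$ on $J^k$. Then $\|\varphi\|_{C^{2k+3}}\leq C\delta^{-C}$, and $\int\varphi\,d\mu^k\leq\m_f(P)+C\delta^c$ by Lemma~\ref{lem:small}. Lemma~\ref{lem:mixing}, with $\rho=\mu$ and $n=n_k+q$, gives
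\[
\m_f(P_\bn)\leq\int\varphi\circ\gamma_\bn\,d\mu\leq\m_f(P)+C\delta^c+C\delta^{-C}d^{-q}.
\]
Now take $\delta=d^{-aq}$, with $0<a\leq1/2$ so small that $\delta^{-C}\leq d^{q/4}$. Then \eqref{eq:delta} holds, and $\delta$ is sufficiently small once $q$ is large.
\end{proof}

\section{Rational maps}\label{sec:rational}

\subsection{Intersections with graphs of iterates}

Let $f$ be a complex rational map of degree $d\geq2$. Let $P$ be an irreducible form on $(\PP^1)^k$ that has degree $b>0$ in the last variable and involves at least one other variable. On $D=\cdiv P$ consider the measures
\[
\nu_\bn=d^{-n_k}\sum_{P_\bn(x)=0}\delta_{\gamma_\bn(x)},\qquad\nu=\int\sum_{P(\xi,w)=0}\delta_{(\xi,w)}\,d\mu^{k-1}(\xi).
\]
Since $\mu$ has no atoms, $\mu^{k-1}$ gives no mass to hypersurfaces. So $\nu$ is well defined, has mass $b$, and gives no mass to proper subvarieties of $D$.

The next proposition extends Lyubich's theorem on the solutions of $f^n(x)=R(x)$ for a rational function $R$. The count of inverse branches in its proof is that of \cite{Lyu83, FLM83}.

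\begin{proposition}\label{prop:intersection}
The measures $\nu_\bn$ converge weakly to $\nu$ as $q(\bn)\to\infty$.
\end{proposition}

\begin{proof}
Put $n=n_k$ and $q=q(\bn)$, and let $\gamma'$ consist of the first $k-1$ coordinates of $\gamma_\bn$. The mass of $\nu_\bn$ is $b+O(d^{-q})$. It is therefore enough to show that $\liminf\int\chi\,d\nu_\bn\geq\int\chi\,d\nu$ for every continuous $\chi:(\PP^1)^k\to[0,1]$.

Fix $\eps>0$ and choose $l$ with $2d^{1-l}\leq\eps$. Let $U$ be the complement in $\CC$ of parallel rays issuing from the finite critical values of $f^l$. It is simply connected. Neither $\mu$ nor the last marginal of $\nu$ has atoms, so we can choose the direction of the rays in such a way that $U$ has full measure for both.

Let $N_m$ be the number of holomorphic inverse branches of $f^m$ on $U$. Their images are disjoint, so at most $2d-2$ of them contain a critical value of $f$. Thus $N_l=d^l$ and $N_{m+1}\geq d(N_m-2d+2)$. It follows that $N_n\geq(1-\eps)d^n$ for $n\geq l$.

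The set $O$ of those $\xi$ for which $P(\xi,\cdot)$ is nonzero and has all its roots in $U$ is open, and $\mu^{k-1}(O)=1$. Choose a continuous function $\psi$ with compact support in $O$ such that
\[
0\leq\psi(\xi)\leq\sum_{P(\xi,w)=0}\chi(\xi,w),\qquad\int\psi\,d\mu^{k-1}\geq\int\chi\,d\nu-\eps .
\]
Choose a compact set $U_0\subset U$ with $\mu(U_0)\geq1-\eps$ whose interior contains the roots of $P(\xi,\cdot)$ for all $\xi\in\supp\psi$. By Hurwitz's theorem and the compactness of $\supp\psi$, there is an $\eta>0$ with the following property. If $u:U\to(\PP^1)^{k-1}$ is holomorphic and $\diam u(U_0)\leq\eta$, then
\begin{equation}\label{eq:hurwitz}
\sum_{w\in U,\ P(u(w),w)=0}\chi(u(w),w)\geq\psi(u(w_0))-\eps\qquad\text{for all }w_0\in U_0 .
\end{equation}

Let $h$ run over the inverse branches of $f^n$ on $U$. For $j<k$, the map $f^{n_j}\circ h$ is an inverse branch of $f^{n-n_j}$, and each such branch arises from at most $d^{n_j}$ choices of $h$. So the spherical areas of the sets $f^{n_j}(h(U))$ add up to $O(d^{n-q})$. A univalent map on $U$ whose image has small spherical area has small spherical derivative on compact subsets. Hence, for large $q$, there is a set $\mathcal H$ of at least $(1-2\eps)d^n$ branches $h$ with $\diam\gamma'(h(U_0))\leq\eta$.

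Apply \eqref{eq:hurwitz} to $u=\gamma'\circ h$, sum over $h\in\mathcal H$, and integrate over $w_0\in U_0$ with respect to $\mu$. The measure $d^{-n}\sum_{h\in\mathcal H}h_*(\mu|_{U_0})$ is bounded by $\mu$ and has mass at least $1-3\eps$. We obtain
\[
\int\chi\,d\nu_\bn\geq\int\psi\circ\gamma'\,d\mu-(3b+1)\eps .
\]
By \eqref{eq:mixing}, the integral on the right tends to $\int\psi\,d\mu^{k-1}$. Let $\eps\to0$.
\end{proof}

\subsection{Number fields}

Let $f$ and $P$ be as in Theorem~\ref{thm:arithmetic}. We prove a local upper bound and a global lower bound. All limits are taken as $q(\bn)\to\infty$.

\begin{lemma}\label{lem:upper}
For every place $v$ we have $\limsup\m_{f,v}(P_\bn)\leq\m_{f,v}(P)$.
\end{lemma}

\begin{proof}
Let $\varphi=\max(\log\|P\|_v,-t)$ for some $t>0$, and take a sequence $\bn_i$ with $q(\bn_i)\to\infty$. Enumerate the hypersurfaces of $(\PP^1_K)^k$ as $H_1,H_2,\dots$. By Theorem~\ref{thm:yuan} on $\PP^1$, we can choose a preperiodic point $z_i$ such that the mean of $\varphi\circ\gamma_{\bn_i}$ over its Galois orbit is within $1/i$ of $\int\varphi\circ\gamma_{\bn_i}\,d\mu_{1,v}$. We can also require that $\gamma_{\bn_i}(z_i)$ avoids those of $H_1,\dots,H_i$ which do not contain the image of $\gamma_{\bn_i}$.

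By Lemma~\ref{lem:nonzero}, Theorem~\ref{thm:yuan} applies to the points $\gamma_{\bn_i}(z_i)$. Hence
\[
\m_{f,v}(P_{\bn_i})\leq\int\varphi\circ\gamma_{\bn_i}\,d\mu_{1,v}\longrightarrow\int\varphi\,d\mu_{k,v}.
\]
Let $t\to\infty$ and use monotone convergence.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\liminf M(P_\bn)\geq M(P)$.
\end{lemma}

\begin{proof}
The function $M$ is additive on products and invariant under finite extension of $K$. So we may assume that $P$ is absolutely irreducible. We discard the variables that do not occur in $P$. If at most one remains, then $M(P_\bn)=M(P)$, because $\hat h_f\circ f=d\,\hat h_f$. Otherwise we fix an embedding $\ov K\subset\CC$, and Proposition~\ref{prop:intersection} applies to $D=\cdiv P$.

Let $b$ be the degree of $P$ in the last variable and let $b'$ be the sum of its other degrees. For a positive integer $t$ put $\ov L=t(\ov L_1+\dots+\ov L_{k-1})+\ov L_k$. By \eqref{eq:height},
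\[
(\ov L^k|D)=k!\,t^{k-1}M(P),\qquad\deg_LD=(k-1)!\,(t^{k-1}b+t^{k-2}b').
\]
Let $\eps>0$, and let $Z\subset D$ be given by Theorem~\ref{thm:zhang}. Every root $x$ of $P_\bn$ with $\gamma_\bn(x)\notin Z$ satisfies
\[
\Bigl(d^{n_k}+t\sum_{j<k}d^{n_j}\Bigr)\hat h_f(x)=h_{\ov L}(\gamma_\bn(x))\geq\frac{M(P)}{b+b'/t}-\eps .
\]
The factor on the left is $(1+o(1))d^{n_k}$. Since $Z$ is closed and $\nu(Z)=0$, Proposition~\ref{prop:intersection} gives $\nu_\bn(Z)\to0$. So there are $(b+o(1))d^{n_k}$ such roots. The other roots have nonnegative height, and therefore
\[
\liminf M(P_\bn)=\liminf\sum_{P_\bn(x)=0}\hat h_f(x)\geq\frac{b\,M(P)}{b+b'/t}-b\eps .
\]
Let $\eps\to0$ and $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}]
Put $e_v=\m_{f,v}(P_\bn)-\m_{f,v}(P)$. Outside a finite set of places that does not depend on $\bn$, the lift $\tilde f$ has good reduction and $P$ has Gauss norm $1$. At these places $\|P\|_v\leq1$ everywhere and $\m_{f,v}(P)=0$, so $e_v\leq0$. With Lemma~\ref{lem:upper} at the remaining places, we get $\sum_vw_v\max(e_v,0)\to0$. Lemma~\ref{lem:lower} says that $\liminf\sum_vw_ve_v\geq0$. Together these give $\sum_vw_v|e_v|\to0$. The statement on heights follows from \eqref{eq:height}.
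\end{proof}

\subsection{Two complex variables}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $P$ is irreducible and involves both variables, since the other irreducible cases follow from $f_*\mu=\mu$. Let $X$ be the normalization of $\cdiv P$, and let $x,y:X\to\PP^1$ be the two projections. Put $\bn=(0,n)$.

Let $g(z,w)=\log\|z_0w_1-z_1w_0\|-\kappa$, where the norm is the canonical one. This kernel is symmetric, differs from the logarithm of the chordal distance by a bounded function, and satisfies $dd^cg(\cdot,w)=\delta_w-\mu$. We choose the constant $\kappa$ so that $\int g(z,w)\,d\mu(z)=0$ for all $w$. Comparing Laplacians and $\mu$-means in $z$, we find
\begin{gather*}
\sum_{f^n(z')=w}g(z,z')=g(f^n(z),w),\\
\log\|P(z,w)\|=\int\log\|P(\cdot,w)\|\,d\mu+\sum_{y(p)=w}g(z,x(p)).
\end{gather*}
Average the second identity over $z\in f^{-n}(w)$, use the first, and integrate in $w$ with respect to $\mu$. The result is
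\begin{equation}\label{eq:defect}
\m_f(P_\bn)-\m_f(P)=\int_X\phi_n\,d(y^*\mu),\qquad\phi_n=d^{-n}g(f^n\circ x,y).
\end{equation}
As $g$ is bounded above, the upper limit of \eqref{eq:defect} is at most $0$.

We have $dd^c\phi_n=\sigma_n-x^*\mu-d^{-n}y^*\mu$, where $d^n\sigma_n$ is the divisor of the equation $f^n\circ x=y$ on $X$. The image of $\sigma_n$ in $\cdiv P$ is $\nu_\bn$, and that of $x^*\mu$ is $\nu$. Since $\nu$ has no atoms, Proposition~\ref{prop:intersection} gives $\sigma_n\to x^*\mu$. Let $\mathcal G$ be the Green kernel of a smooth area form on $X$, with the sign that makes it tend to $-\infty$ on the diagonal. Then
\[
\phi_n=c_n+\int\mathcal G(\cdot,p)\,d(\sigma_n-x^*\mu-d^{-n}y^*\mu)(p)
\]
for some constants $c_n$. The measures $x^*\mu$ and $y^*\mu$ have continuous potentials. So \eqref{eq:defect} equals $c_n\deg y+o(1)$, and Hartogs' lemma gives $\sup_X\phi_n\leq c_n+o(1)$.

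Suppose that $\liminf c_n<0$. Along a subsequence, $g(f^n\circ x,y)$ then tends to $-\infty$ uniformly on $X$. The maps $f^n\circ x$ and $y$ are thus uniformly close, and hence homotopic. This is impossible for large $n$, as their degrees are $d^n\deg x$ and $\deg y$. So \eqref{eq:defect} tends to $0$.
\end{proof}

\begin{thebibliography}{CLMMM22}

\bibitem[AAS25]{AAS25} W.~Aitken, K.~Ayers and H.~Smith, \emph{General Boyd--Lawton theorems with multivariable limits}, arXiv:2508.05910.

\bibitem[Boy81]{Boy81} D.~W.~Boyd, \emph{Speculations concerning the range of Mahler's measure}, Canad. Math. Bull. 24 (1981), 453--469.

\bibitem[BD01]{BD01} J.-Y.~Briend and J.~Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\mathrm P^k(\CC)$}, Publ. Math. IH\'ES 93 (2001), 145--159.

\bibitem[BGMP24]{BGMP24} F.~Brunault, A.~Guilloux, M.~Mehrabdollahei and R.~Pengo, \emph{Limits of Mahler measures in multiple variables}, Ann. Inst. Fourier 74 (2024).

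\bibitem[CG93]{CG93} L.~Carleson and T.~W.~Gamelin, \emph{Complex dynamics}, Springer, 1993.

\bibitem[CLMM22]{CLMM22} A.~Carter, M.~Lal\'in, M.~Manes and A.~B.~Miller, \emph{Dynamical Mahler measure: a survey and some recent results}, arXiv:2204.04101.

\bibitem[CLMMM22]{CLMMM22} A.~Carter, M.~Lal\'in, M.~Manes, A.~B.~Miller and L.~Mocz, \emph{Two-variable polynomials with dynamical Mahler measure zero}, Res. Number Theory 8 (2022); arXiv:2110.06496.

\bibitem[CL06]{CL06} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. 595 (2006), 215--235.

\bibitem[CLT09]{CLT09} A.~Chambert-Loir and A.~Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier 59 (2009), 977--1014.

\bibitem[FLM83]{FLM83} A.~Freire, A.~Lopes and R.~Ma\~n\'e, \emph{An invariant measure for rational maps}, Bol. Soc. Brasil. Mat. 14 (1983), 45--62.

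\bibitem[Law83]{Law83} W.~M.~Lawton, \emph{A problem of Boyd concerning geometric means of polynomials}, J. Number Theory 16 (1983), 356--362.

\bibitem[Lyu83]{Lyu83} M.~Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems 3 (1983), 351--385.

\bibitem[PST05]{PST05} J.~Pi\~neiro, L.~Szpiro and T.~J.~Tucker, \emph{Mahler measure for dynamical systems on $\PP^1$ and intersection theory on a singular arithmetic surface}, in: Geometric methods in algebra and number theory, Progr. Math. 235, Birkh\"auser, 2005, 219--250.

\bibitem[Sil07]{Sil07} J.~H.~Silverman, \emph{The arithmetic of dynamical systems}, Grad. Texts in Math. 241, Springer, 2007.

\bibitem[Yua08]{Yua08} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008), 603--649.

\bibitem[Zha95]{Zha95} S.~Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.

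\end{thebibliography}

\end{document}
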